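\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathcal{B}}
\newcommand{\Fb}{\partial^F\!X}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\supp}{supp}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{ex}{Example}

\title{\sc Generalized Patterson-Sullivan measures\\ by Laplace's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ act properly discontinuously on a product of two locally compact
Hadamard spaces, with two elements that are independent and of rank one in both
factors. G.~Link constructed generalized conformal densities on the parts of the
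regular limit set that have positive exponent of growth. We give a short proof of
her existence theorem, obtaining the densities as limits of finite sums with
Gaussian weights. It needs neither the concavity of the exponent of growth nor
Poincar\'e series and Patterson's auxiliary function. It also applies to slopes
of exponent zero and to slopes at which the exponent has no supporting linear
functional.
\end{abstract}

\section{Introduction}

Let $X=X_1\times X_2$ be a product of locally compact Hadamard spaces $(X_i,d_i)$,
with distance $d=\sqrt{d_1^2+d_2^2}$ and base point $o=(o_1,o_2)$. Each point of
the geometric boundary $\partial X$ has a \emph{slope} $\theta\in[0,\pi/2]$: the
rays representing it move with speed $\cos\theta$ in $X_1$ and $\sin\theta$ in
$X_2$. For $\theta\in(0,\pi/2)$ the set $\partial X_\theta$ of points of slope
$\theta$ is a copy of $\partial X_1\times\partial X_2$, and we write its elements
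as $(\xi_1,\xi_2,\theta)$.

Throughout, $\Gamma\subseteq\Is(X_1)\times\Is(X_2)$ acts properly discontinuously
on $X$ and contains elements $g=(g_1,g_2)$, $h=(h_1,h_2)$ such that $g_i$ and
$h_i$ are independent rank one isometries for $i=1,2$. Its limit set
$L_\Gamma=\overline{\Gamma o}\cap\partial X$ is the union of the invariant sets
$L_\Gamma\cap\partial X_\theta$. In higher rank the measures of S.~J.~Patterson
(\cite{Pa}) and D.~Sullivan (\cite{Su}) typically see only one such set (see
\cite{Al}). After work of M.~Burger (\cite{Bu}), measures for the other directions
were found by J.-F.~Quint (\cite{Qu}) and G.~Link (\cite{Li04}) for symmetric
spaces, and by Link (\cite{Li11}, and \cite{Li14} for more factors) in the present
setting. Her examples include Kac-Moody groups over finite fields and Hilbert
modular groups.

We need two definitions from \cite{Li11}. Put
\[
H(x,z):=\big(d_1(x_1,z_1),d_2(x_2,z_2)\big),\qquad H_\theta:=(\cos\theta,\sin\theta),
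\]
and define the direction $\theta(v)\in[0,\pi/2]$ of $v\in\RR^2_{\ge0}\setminus\{0\}$
by $v=\|v\|H_{\theta(v)}$. Let $N^\eps_\theta(n)$ be the number of
$\gamma\in\Gamma$ with $n-1<d(o,\gamma o)\le n$ and
$|\theta(H(o,\gamma o))-\theta|<\eps$.

\begin{df}
With the convention $\log0=-\infty$, the \emph{exponent of growth} of slope
$\theta\in[0,\pi/2]$ and its homogeneous extension are
\[
\delta_\theta:=\inf_{\eps>0}\ \limsup_{n\to\infty}\frac1n\log N^\eps_\theta(n),
\qquad \Psi(v):=\|v\|\,\delta_{\theta(v)}.
\]
\end{df}

\begin{df}\label{density}
Let $\theta\in(0,\pi/2)$ and $b=(b_1,b_2)\in\RR^2$. A \emph{$(b,\theta)$-density}
is a continuous family $(\mu_x)_{x\in X}$ of finite positive Borel measures on
$\partial X$ such that for all $x\in X$ and $\gamma\in\Gamma$
\begin{enumerate}
\item[(i)] $\emptyset\ne\supp\mu_x\subseteq L_\Gamma\cap\partial X_\theta$,
\item[(ii)] $\gamma_*\mu_x=\mu_{\gamma x}$,
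\item[(iii)] $\dfrac{d\mu_x}{d\mu_o}(\xi_1,\xi_2,\theta)
 =e^{b_1\bs_{\xi_1}(o_1,x_1)+b_2\bs_{\xi_2}(o_2,x_2)}$, where $\bs$ is the
 Busemann function.
\end{enumerate}
\end{df}

Our purpose is a short proof of the following existence theorem.

\begin{mainthm}\label{A}
For every $\theta\in(0,\pi/2)$ with $0\le\delta_\theta<\infty$ there are
$b\in\RR^2$ and a $(b,\theta)$-density.
\end{mainthm}

For $\delta_\theta>0$ this is the main result of \cite{Li11} (Theorem~B there).
That paper treats the exponents as real numbers, so finiteness is implicit in it.
By Theorem~\ref{C}\,(a) below, no density exists when $\delta_\theta=\infty$.

The proof in \cite{Li11} starts from the concavity of $\Psi$, a main theorem of
\cite{Li10} whose proof requires the construction of a generic product on $\Gamma$.
A linear functional supporting $\Psi$ at $H_\theta$ then defines a weighted
Poincar\'e series, which is made divergent by Patterson's auxiliary function and
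estimated away from the slope $\theta$. The constructions for Lie groups in
\cite{Qu} and \cite{KOW} also start from a supporting functional. D.~M.~Kim and
A.~Zimmer (\cite{KZ}) apply Patterson's method directly, but their measures live
on a larger boundary.

We observe that $\Psi$ need only be touched from above locally, and by any smooth
function.

\begin{mainthm}\label{B}
Let $f:\RR^2\to\RR$ be of class $C^1$, and suppose that $\Psi-f$ has a finite local
maximum at $u\in\RR^2_{>0}$. Then there is a $(\nabla f(u),\theta(u))$-density.
\end{mainthm}

To prove this we give weight $e^{-tf(H(x,\gamma o)/t)}$ to the finitely many orbit
points with $H(x,\gamma o)/t$ near $u$, and let $t\to\infty$. Upper semicontinuity
alone provides quadratic functions $f$ with a touching point near $H_\theta$.
Theorem~\ref{A} follows because a density can be moved from one regular slope of
the limit set to any other.

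For linear $f$, Theorem~\ref{B} gives a density for every supporting functional,
hence for all the parameters $b$ obtained in \cite{Li11}. Our last result is not
needed for Theorem~\ref{A}. It shows that the existence of such functionals can be
deduced afterwards, again without concavity.

\begin{mainthm}\label{C}
Let $\theta\in(0,\pi/2)$.
\begin{enumerate}
\item[\rm(a)] If a $(b,\theta)$-density exists, then
$\delta_\tau\le\langle b,H_\tau\rangle$ for all $\tau\in[0,\pi/2]$.
\item[\rm(b)] If $0\le\delta_\theta<\infty$ and $\theta$ lies strictly between the
slopes of two limit points, then there is a $(b,\theta)$-density with
$\langle b,H_\theta\rangle=\delta_\theta$.
\end{enumerate}
\end{mainthm}

At an extreme slope there may be no supporting functional, even if
$\delta_\theta>0$ (Example~\ref{vertical}). The first step in the proof of
\cite[Proposition~6.6]{Li11} is then unavailable, but our proof of Theorem~\ref{A}
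still applies.

Several ingredients are borrowed. Forcing orbital measures into one direction by a
strict maximum is an idea of \cite{Al}, \cite{Qu} and \cite{Li04}. We carry it out by
Laplace's method, as in the theory of large deviations (\cite[Section~4.3]{DZ}).
Touching a semicontinuous function by paraboloids is standard in the theory of
viscosity solutions (\cite{CIL}). The two lemmas of Section~\ref{products} are
versions of results of Link, and Theorem~\ref{C}\,(a) is proved by Sullivan's
shadow argument, as in \cite{Qu} and \cite[Section~7]{Li11}. We prove all of these
steps and quote only textbook facts about Hadamard spaces.

Section~\ref{prelim} lists those facts. Section~\ref{products} treats shadows in the
product and Section~\ref{growth} the exponent of growth. Theorems~\ref{B}
and~\ref{A} are proved in Section~\ref{construction}, and Theorem~\ref{C} in
Section~\ref{properties}.

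\section{Preliminaries}\label{prelim}

Our references are \cite{Ba} and \cite[Chapter~II.8]{BH}. Let $M$ be a locally
compact Hadamard space. With the cone topology, $\overline M=M\cup\partial M$ is
compact and metrizable. We write $\sigma_{x,\xi}$ for the unit speed geodesic from
$x\in M$ to $\xi\in\overline M$. For $x,y\in M$ the function
$z\mapsto d(x,z)-d(y,z)$ extends continuously to $\overline M$, and its value at
$\xi\in\partial M$ is the Busemann function $\bs_\xi(x,y)$.

A geodesic line has \emph{rank one} if it bounds no flat half-plane. An isometry $k$
has \emph{rank one} if it translates such a line $\sigma$ by a positive amount. We
then put $k^\pm:=\sigma(\pm\infty)$. Rank one isometries $k$, $l$ are
\emph{independent} if the four points $k^\pm$, $l^\pm$ are distinct.

\begin{lem}[{\cite[Lemma~III.3.1]{Ba}}]\label{join}
For a rank one geodesic $\sigma$ there are $c>0$ and neighborhoods
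$U,V\subseteq\overline M$ of its two endpoints such that every geodesic from a point
of $U$ to a point of $V$ passes within distance $c$ of $\sigma(0)$.
\end{lem}

\begin{lem}[{\cite[Lemma~III.3.3]{Ba}}]\label{dynamics}
For a rank one isometry $k$ the following hold.
\begin{enumerate}
\item[\rm(a)] The point $k^+$ is joined to every other point of $\partial M$ by a
rank one geodesic.
\item[\rm(b)] If $U,V\subseteq\overline M$ are neighborhoods of $k^+$, $k^-$
respectively, then $k^n(\overline M\setminus V)\subseteq U$ for all large $n$.
\end{enumerate}
\end{lem}

\section{Products of Hadamard spaces}\label{products}

The vector $H(x,z)$ is $\Gamma$-invariant, has norm $d(x,z)$, and satisfies
\begin{equation}\label{lip}
\|H(x,z)-H(y,z)\|\le d(x,y).
\end{equation}
If $z_n\in X$ tends to a point of $\partial X_\theta$, then
$\theta(H(o,z_n))\to\theta$. For $\theta\in(0,\pi/2)$, convergence to
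$(\xi_1,\xi_2,\theta)$ is equivalent to this condition together with
$z_{n,i}\to\xi_i$ for $i=1,2$.

We work in the compact space $Y:=\overline X_1\times\overline X_2$, which contains
$X$ and $\Fb:=\partial X_1\times\partial X_2$. Given $b\in\RR^2$ and $x\in X$, the
function $\beta_x(z):=\langle b,H(o,z)-H(x,z)\rangle$ extends continuously to $Y$,
and
\begin{equation}\label{beta}
|\beta_x-\beta_y|\le\|b\|\,d(x,y),\qquad
\beta_x(\xi)=\sum_{i=1}^2b_i\bs_{\xi_i}(o_i,x_i)\quad\text{for }\xi\in\Fb.
\end{equation}
For $\theta\in(0,\pi/2)$ we identify $\partial X_\theta$ equivariantly with $\Fb$.
Then $L_\Gamma\cap\partial X_\theta$ becomes a closed $\Gamma$-invariant set
$F_\theta\subseteq\Fb$, and a $(b,\theta)$-density becomes an equivariant family of
non-zero finite measures $\mu_x=e^{\beta_x}\mu_o$ on $F_\theta$. By (\ref{beta}) such
a family is automatically continuous, even in total variation. Notice that $\theta$
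now enters only through the set $F_\theta$.

For $x,y\in X$ and $c>0$ we define the \emph{shadow}
\[
\Sh_c(y,x):=\big\{\xi\in\Fb:\
d_i\big(x_i,\sigma_{y_i,\xi_i}(d_i(y_i,x_i))\big)\le c\ \text{ for }i=1,2\big\}.
\]
It is closed, and $\gamma\Sh_c(y,x)=\Sh_c(\gamma y,\gamma x)$. It contains $\xi$ as
soon as each ray $\sigma_{y_i,\xi_i}$ passes within distance $c/2$ of $x_i$.

The elements $g$ and $h$ are used only in the next lemma. It is a variant of
\cite[Proposition~3.2]{Li11}; compare also \cite{Co} and \cite{Ya} for one factor.

\begin{lem}\label{move}
There are $c>0$ and a finite set $\Lambda\subseteq\Gamma$ such that for all
$y\in X$ and $\xi\in\Fb$ some $\alpha\in\Lambda$ satisfies $\alpha\xi\in\Sh_c(y,o)$.
\end{lem}

\begin{proof}
Let $S:=\{g,g^{-1},h,h^{-1}\}$. Lemmas~\ref{dynamics}\,(a) and~\ref{join} give
$c_0>0$ and neighborhoods $U_i(k)$ of $k_i^+$, $k\in S$, such that for $k\ne l$ every
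geodesic from $U_i(k)$ to $U_i(l)$ passes within $c_0$ of $o_i$. Take pairwise
disjoint neighborhoods $V_i(k)$ of the points $k_i^-$, and $N\in\NN$ with
$k_i^N(\overline X_i\setminus V_i(k))\subseteq U_i(k)$ for all $k$ and $i$.

Each coordinate $z_i$ of a point $z\in Y$ lies in at most one $V_i(k)$. So at least
two of the four elements $k\in S$ satisfy $k^Nz\in U(k):=U_1(k)\times U_2(k)$. We can
therefore choose $k\ne l$ with $k^Ny\in U(k)$ and $l^N\xi\in U(l)$. For
$\alpha:=k^{-N}l^N$, the ray from $y_i$ to $\alpha_i\xi_i$ passes within $c_0$ of
$k_i^{-N}o_i$. Thus we may take $\Lambda:=\{k^{-N}l^N:k,l\in S\}$ and
$c:=2c_0+2\max_{k\in S}d(o,k^No)$.
\end{proof}

We fix this $c$ and write $\Sh=\Sh_c$. The product structure of the regular limit set
(\cite[Theorem~B]{Li10}) follows at once.

\begin{lem}\label{slopes}
If $\theta,\tau\in(0,\pi/2)$ and $F_\theta\ne\emptyset$, then
$F_\tau\subseteq F_\theta$. Hence every $(b,\tau)$-density, viewed on $\Fb$, is also
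a $(b,\theta)$-density.
\end{lem}

\begin{proof}
Let $\eta\in F_\theta$ and $\xi\in F_\tau$, and choose orbit points $z_n=\gamma_no$
tending to $\xi$ in $Y$. Lemma~\ref{move} with $y=\gamma_n^{-1}o$ gives
$\alpha_n\in\Lambda$ such that $\eta_n:=\gamma_n\alpha_n\eta\in\Sh(o,z_n)$. By
convexity of $d_i$, for fixed $s>0$ and large $n$,
\[
d_i\big(\sigma_{o_i,z_{n,i}}(s),\sigma_{o_i,\eta_{n,i}}(s)\big)
\le\frac{cs}{d_i(o_i,z_{n,i})}\longrightarrow0 .
\]
So $\eta_n\to\xi$. As $F_\theta$ is closed and invariant, $\xi\in F_\theta$.
\end{proof}

\section{The exponent of growth}\label{growth}

All we need about $\Psi$ comes directly from its definition.

\begin{lem}\label{usc}
The function $\Psi$ is upper semicontinuous on $\RR^2_{>0}$. Moreover,
$\delta_\theta\ge0$ if $L_\Gamma\cap\partial X_\theta\neq\emptyset$, and
$\delta_\theta=-\infty$ otherwise.
\end{lem}

\begin{proof}
If $|\tau-\theta|<\eps$, then $N_\tau^\eps(n)\le N_\theta^{2\eps}(n)$, which gives the
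first claim. By compactness of $\overline X$, a limit point of slope $\theta$ exists
if and only if for every $\eps>0$ we have $N_\theta^\eps(n)\ge1$ for infinitely many
$n$. This gives the second.
\end{proof}

\begin{lem}\label{count}
Let $v\in\RR^2_{>0}$.
\begin{enumerate}
\item[\rm(a)] If $x\in X$ and $\Psi(v)<a\in\RR$, then $v$ has a neighborhood $W$ with
\[
\#\{\gamma\in\Gamma:H(x,\gamma o)/t\in W\}\le e^{at}\quad\text{for all large }t.
\]
\item[\rm(b)] If $\Psi(v)$ is finite, there are $t_k\to\infty$ and finite sets
$\Gamma_k\subseteq\Gamma$ with
\[
\#\Gamma_k\ge e^{t_k(\Psi(v)-o(1))},\qquad
\max_{\gamma\in\Gamma_k}\|H(o,\gamma o)/t_k-v\|\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta:=\theta(v)$.

(a) Choose $s$ with $\delta_\theta<s<a/\|v\|$, and $\eps>0$ with
$N_\theta^\eps(n)\le e^{sn}$ for large $n$. Take $r\in(0,\|v\|/4)$ so small that
$s\|v\|+3r|s|<a$ and that all vectors within $2r$ of $v$ lie in $\RR^2_{>0}$ and have
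direction $\eps$-close to $\theta$. Let $W$ be the open disc of radius $r$ about $v$.
If $t$ is large and $H(x,\gamma o)/t\in W$, then $\|H(o,\gamma o)/t-v\|<2r$ by
(\ref{lip}). So $\gamma$ is counted by $N_\theta^\eps(n)$ for some $n$ with
$\big|n-t\|v\|\big|\le3rt$. For large $t$ the number of such $\gamma$ is at most
$(6rt+1)e^{t(s\|v\|+3r|s|)}\le e^{at}$.

(b) Choose $n_k\ge k$ with $N_\theta^{1/k}(n_k)\ge e^{(\delta_\theta-1/k)n_k}$. Let
$\Gamma_k$ be the set counted by $N_\theta^{1/k}(n_k)$, and put $t_k:=n_k/\|v\|$.
\end{proof}

\section{The generalized Patterson-Sullivan construction}\label{construction}

Let $f$ and $u$ be as in Theorem~\ref{B}, and put $b:=\nabla f(u)$. Adding
$\|\cdot-u\|^2$ and a constant to $f$ does not change $b$. So we may assume that on
some closed disc $B\subset\RR^2_{>0}$ centered at $u$
\begin{equation}\label{strict}
\Psi(u)=f(u),\qquad \Psi(v)<f(v)\quad\text{for }v\in B\setminus\{u\}.
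\end{equation}
Take $t_k$ and $\Gamma_k$ from Lemma~\ref{count}\,(b) with $v=u$. For $x,z\in X$ put
\[
w_k(x,z):=\begin{cases}
e^{-t_kf(H(x,z)/t_k)}&\text{if }H(x,z)/t_k\in B,\\
0&\text{otherwise.}
\end{cases}
\]
Writing $D(z)$ for the Dirac measure at $z$, we define
\[
Z_k:=\sum_{\gamma\in\Gamma}w_k(o,\gamma o),\qquad
\mu_x^k:=\frac1{Z_k}\sum_{\gamma\in\Gamma}w_k(x,\gamma o)\,D(\gamma o).
\]
These sums have finitely many non-zero terms, by proper discontinuity. The terms with
$\gamma\in\Gamma_k$ show that
\begin{equation}\label{mass}
Z_k\ge e^{t_k(\Psi(u)-f(u)-o(1))}=e^{-o(t_k)} .
\end{equation}
So for large $k$ the measures are defined, $\mu_o^k$ has mass one, and
$\gamma_*\mu^k_x=\mu^k_{\gamma x}$ by invariance of $H$. They concentrate on the sets
\[
E_k(r):=\{z\in X:\|H(o,z)/t_k-u\|<r\}.
\]

\begin{lem}\label{concentration}
For all $x\in X$ and $r>0$ we have $\mu_x^k(X\setminus E_k(r))\to0$ as $k\to\infty$.
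\end{lem}

\begin{proof}
Let $K:=\{v\in B:\|v-u\|\ge r/2\}$. For large $k$, every atom $\gamma o$ of $\mu_x^k$
outside $E_k(r)$ satisfies $H(x,\gamma o)/t_k\in K$ by (\ref{lip}). Given $v\in K$, use
(\ref{strict}) to choose $\Psi(v)<a<a'<f(v)$. Take a neighborhood $W$ of $v$ as in
Lemma~\ref{count}\,(a) on which $f>a'$. For large $k$, the elements with
$H(x,\gamma o)/t_k\in W$ contribute at most $e^{-(a'-a)t_k}/Z_k$ to $\mu_x^k$, and this
tends to zero by (\ref{mass}). Finitely many such $W$ cover the compact set $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
After passing to a subsequence, $\mu_o^k$ converges weakly to a probability measure
$\mu_o$ on $Y$. Put $\mu_x:=e^{\beta_x}\mu_o$. We must show that $\mu_o$ is supported
in $F_{\theta(u)}$ and that the family $(\mu_x)$ is equivariant.

Let $\xi\in\supp\mu_o$, let $V$ be an open neighborhood of $\xi$, and let $r>0$. Since
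$\liminf\mu_o^k(V)>0$, Lemma~\ref{concentration} shows that $V\cap E_k(r)$ contains an
orbit point for all large $k$. Hence there are orbit points $z_j\to\xi$ and
$k_j\to\infty$ with $H(o,z_j)/t_{k_j}\to u$. Both coordinates of $u$ are positive, so
$\xi\in\Fb$ and $z_j\to(\xi_1,\xi_2,\theta(u))$ in $\overline X$. Thus
$\xi\in F_{\theta(u)}$.

Now fix $x\in X$ and $\eps>0$. Choose $r>0$ such that the disc of radius $2r$ about $u$
lies in $B$ and $\|\nabla f-b\|\le\eps$ on it. For large $k$ and all $z\in E_k(r)$, this
disc contains $H(o,z)/t_k$ and $H(x,z)/t_k$. The mean value theorem and (\ref{lip}) give
\[
\Big|\log\frac{w_k(x,z)}{w_k(o,z)}-\beta_x(z)\Big|\le\eps\,d(o,x)
\qquad\text{for }z\in E_k(r).
\]
Outside $E_k(r)$ the masses of $\mu_x^k$ and $\mu_o^k$ tend to zero, and
$|\beta_x|\le\|b\|d(o,x)$. So, in total variation,
\[
\limsup_{k\to\infty}\big\|\mu_x^k-e^{\beta_x}\mu_o^k\big\|
\le e^{\|b\|d(o,x)}\big(e^{\eps d(o,x)}-1\big).
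\]
Since $\eps$ is arbitrary and $\beta_x$ is continuous on $Y$, we get
$\mu_x^k\to\mu_x$ weakly for every $x$. The identity
$\gamma_*\mu_x^k=\mu^k_{\gamma x}$ therefore passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{usc} we have $F_\theta\ne\emptyset$, and $\Psi\le\delta_\theta+1$ on some
closed disc in $\RR^2_{>0}$ centered at $H_\theta$. For $m\in\NN$ put
$f_m(v):=m\|v-H_\theta\|^2$. The upper semicontinuous function $\Psi-f_m$ attains its
maximum over this disc at a point $u_m$. Comparing with its value at $H_\theta$ gives
\begin{equation}\label{penalty}
m\|u_m-H_\theta\|^2\le\Psi(u_m)-\delta_\theta\le1 .
\end{equation}
So $\Psi(u_m)$ is finite, and $u_m$ is interior to the disc for large $m$. With
$b^m:=\nabla f_m(u_m)$, Theorem~\ref{B} gives a $(b^m,\theta(u_m))$-density. By
Lemma~\ref{slopes} it is also a $(b^m,\theta)$-density.
\end{proof}

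\section{Properties of $(b,\theta)$-densities}\label{properties}

It remains to compare the parameter $b$ with the exponent of growth.

\begin{lem}\label{upper}
If a $(b,\theta)$-density exists for some $\theta\in(0,\pi/2)$, then there is $C>0$ such
that for all $v\in\RR^2_{\ge0}$ the set
$\Gamma(v):=\{\gamma\in\Gamma:\|H(o,\gamma o)-v\|\le1\}$ has at most
$Ce^{\langle b,v\rangle}$ elements.
\end{lem}

\begin{proof}
Normalize the density by $\mu_o(\Fb)=1$. For $y\in X$, Lemma~\ref{move} gives
\[
1\le\sum_{\alpha\in\Lambda}\mu_o\big(\alpha^{-1}\Sh(y,o)\big)
=\sum_{\alpha\in\Lambda}\mu_{\alpha o}\big(\Sh(y,o)\big)
\le\mu_o\big(\Sh(y,o)\big)\sum_{\alpha\in\Lambda}e^{\|b\|d(o,\alpha o)}.
\]
So $\mu_o(\Sh(y,o))\ge q$ for some $q>0$ independent of $y$.

Let $\gamma\in\Gamma(v)$ and $\xi\in\Sh(o,\gamma o)$. Then $\gamma o$ lies within
$R:=2c+1$ of the point
$p:=(\sigma_{o_1,\xi_1}(v_1),\sigma_{o_2,\xi_2}(v_2))$, which depends only on $\xi$ and
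$v$. Hence each $\xi$ lies in $\Sh(o,\gamma o)$ for at most
$C_0:=\#\{\alpha\in\Gamma:d(o,\alpha o)\le2R\}$ elements $\gamma\in\Gamma(v)$. Moreover
$\beta_p(\xi)=\langle b,v\rangle$, so
$\beta_{\gamma o}(\xi)\le\langle b,v\rangle+R\|b\|$ by (\ref{beta}). Therefore
\[
q\le\mu_o\big(\Sh(\gamma^{-1}o,o)\big)=\mu_{\gamma o}\big(\Sh(o,\gamma o)\big)
\le e^{\langle b,v\rangle+R\|b\|}\,\mu_o\big(\Sh(o,\gamma o)\big).
\]
Summing over $\Gamma(v)$ yields $q\,\#\Gamma(v)\le C_0e^{\langle b,v\rangle+R\|b\|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(a) The elements counted by $N_\tau^\eps(n)$ are covered by $O(n^2)$ sets $\Gamma(v)$
with $\|v-nH_\tau\|\le\eps n+1$. By Lemma~\ref{upper},
$\delta_\tau\le\langle b,H_\tau\rangle+\eps\|b\|$ for every $\eps>0$.

(b) Take $u_m$ and $b^m$ from the proof of Theorem~\ref{A}, with $m$ large. Since $\Psi$
is homogeneous, $s\mapsto s\Psi(u_m)-f_m(su_m)$ has a local maximum at $s=1$. Hence
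\[
\langle b^m,u_m\rangle=\Psi(u_m)\le\delta_\theta+1 .
\]
Let $\tau_1<\theta<\tau_2$ be slopes of limit points. By (a) and Lemma~\ref{usc}, both
numbers $\langle b^m,H_{\tau_j}\rangle$ are non-negative. By (\ref{penalty}) we have
$u_m\to H_\theta$, so the coefficients of $u_m$ in the basis $H_{\tau_1},H_{\tau_2}$ have
positive limits. The displayed inequality now bounds both numbers from above. Thus $(b^m)$
is bounded and has an accumulation point $b$.

By (a), $\langle b,\cdot\rangle\ge\Psi$ on $\RR^2_{>0}$, and by upper semicontinuity
$\langle b,H_\theta\rangle\le\limsup\Psi(u_m)\le\delta_\theta$. So
$\Psi-\langle b,\cdot\rangle$ attains its maximum $0$ at $H_\theta$, and Theorem~\ref{B}
gives a $(b,\theta)$-density.
\end{proof}

We close with two examples. The first shows that Theorem~\ref{C}\,(b) can fail at an
extreme slope, and the second that finiteness of $\delta_\theta$ is not automatic.

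\begin{ex}\label{vertical}
Let $\Gamma$ be free on $a_1,a_2,a_3$, let $X_1$ be its Cayley tree with unit edges, and
let $X_2$ be the same tree with the $a_3$-edges stretched to length $2$. Take the identity
vertices as base points. A reduced word $\gamma$ of length $n$ with $m$ letters
$a_3^{\pm1}$ has $H(o,\gamma o)=(n,n+m)$. The number of such words lies between
$\binom nm3^{n-m}$ and $\binom nm2^m(4/3)^{m+1}3^{n-m}$. Hence
\[
\Psi(1,1)=\log3,\qquad \Psi(1,1+s)\ge\log3+s\log\frac1{3s}\quad\text{for }0<s<1 .
\]
So $\delta_{\pi/4}>0$, but no linear functional supports $\Psi$ at $H_{\pi/4}$. By
Theorem~\ref{A} there are $(b,\pi/4)$-densities, and by Theorem~\ref{C}\,(a) all of them
satisfy $\langle b,H_{\pi/4}\rangle>\delta_{\pi/4}$.
\end{ex}

\begin{ex}
Attach $2^{n^2}$ loops of length one to $[0,\infty)$ at each integer $n$. The universal
cover is a locally finite tree $T$, and the fundamental group acts diagonally on
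$T\times T$, satisfying our standing assumptions. In $T$, at least $2^{n^2}$ translates of a
lift of $0$ lie at distance $2n+1$ from it. So $\delta_{\pi/4}=\infty$, and by
Theorem~\ref{C}\,(a) there is no $(b,\pi/4)$-density.
\end{ex}

\end{document}
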